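\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{lemap}{Lemma}[subsection]

\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\cyc{\mathsf{cyc}}
\def\J{\mathcal{I}}
\def\V{\mathcal{V}}
\def\Paths{\mathcal{P}}

\begin{document}

\title{Path and percolation bounds on the chi-squared information in spin synchronization with asymmetric channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent uniform spins are placed on the vertices of a graph, and the product of the two spins on each edge is observed through an arbitrary channel. Abbe and Boix-Adser\`a showed that on series-parallel graphs the chi-squared information between two spins is at most the sum of the informations carried by the self-avoiding paths joining them. On general graphs, the available bound uses strong data processing constants and loses a factor of up to $2$ per edge. In this paper the path bound is proved on every graph and for all channels with a factor $(1+\sqrt{17})/4<1.281$ per edge. For weak edges below the Kesten--Stigum threshold, the factor is reduced to $1+\varepsilon$ at the price of an exponentially small additive term. The factor $1$ is obtained whenever every cycle contains an edge of zero skewness, but it remains unproved in full generality. All the results follow from a variational bound in which percolation probabilities are replaced by signed random weights.
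\end{abstract}

\section{Introduction and motivation}

Many inference problems on graphs ask for the relative value of two hidden binary labels, given noisy measurements on the edges. Examples include broadcasting on trees, synchronization on grids, and community detection. Impossibility results for such problems are most useful when they can be evaluated from the graph and from one number per edge. The natural number is the chi-squared information $I_e$ of the edge channel. It multiplies exactly along a path, and it is the quantity that appears in the Kesten--Stigum threshold.

The subject goes back to Evans, Kenyon, Peres, and Schulman \cite{ekps}, who proved that information is subadditive on trees and asked what survives on graphs with cycles. Percolation arguments were used for synchronization on grids in \cite{ammss}. Abbe and Boix-Adser\`a \cite{ab1} then showed that, for symmetric channels on any graph, the chi-squared information is bounded by a connection probability in bond percolation with parameters $I_e$. Independently, Polyanskiy and Wu \cite{pw} proved a percolation bound for arbitrary channels, with $I_e$ replaced by the strong data processing constant $\eta_e$.

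For asymmetric channels, such as those of the stochastic block model, $\eta_e$ can be almost twice $I_e$. This factor is paid on every edge of a path, so it displaces the threshold. In \cite{ab2}, Abbe and Boix-Adser\`a removed the loss on series-parallel graphs by proving the \emph{path bound}
\begin{equation}\label{eq:path}
\text{information between $u$ and $v$}\ \leq\ \sum_{P:\,u\to v}\ \prod_{e\in P} I_e ,
\end{equation}
where the sum is over self-avoiding paths and the channels are arbitrary. To our knowledge, it is open whether \eqref{eq:path} holds on all graphs, and no factor below $2$ per edge was known to suffice in general.

We prove three results on this problem.
\begin{enumerate}
\item Inequality \eqref{eq:path} holds on every graph, for all channels, with $I_e$ replaced by $cI_e$, where $c=(1+\sqrt{17})/4$ (Theorem~\ref{thm:path}).
\item For weak edges, percolation with parameters $(1+\varepsilon)I_e$ bounds the information, up to the probability of a very large cluster (Theorem~\ref{thm:weak}). This gives \eqref{eq:path} asymptotically, throughout the Kesten--Stigum range.
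\item Inequality \eqref{eq:path} holds as stated if the edges of nonzero skewness form a forest. This is a case of a percolation bound adapted to the graph (Theorem~\ref{thm:perc}).
\end{enumerate}
We do not prove \eqref{eq:path} with $c=1$ in general. Remark~\ref{rem:loss} locates the step where the argument loses.

The proofs do not compare the edge channels with erasure channels, which is the source of the constant $\eta_e$. Instead, we subtract from the spin a random variable whose conditional mean vanishes, in the spirit of the Chapman--Robbins bound \cite{cr}. That variable is a percolation polynomial evaluated at signed weights, and its mean vanishes by a cluster flip as in the Edwards--Sokal coupling \cite{es}. Its second moment is a biased Fourier sum \cite{od}, in which each edge set is weighted by its number of cycles as in the random-cluster model \cite{grimmett}. We bound this sum by an exploration modeled on the linear threshold process of \cite{kkt}.

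Section~\ref{sec:model} describes the model and the known bounds. The variational bound and its first consequences are in Section~\ref{sec:var}, and the main results are in Section~\ref{sec:main}. Section~\ref{sec:neg} gives a negative result and a summary. Auxiliary lemmas are collected in the appendices.

\emph{Notation:} Graphs are finite and have no loops, but parallel edges are allowed. A configuration $\omega\in\{0,1\}^E$ is identified with its set of open edges, and $C_u$ is the vertex set of the open cluster of $u$. The measure $\P_{\mathbf p}$ opens the edges independently with probabilities $p_e$. The cyclomatic number $\cyc(A)$ of an edge set $A$ is the number of its edges outside a maximal forest of $A$. An edge set is \emph{even} if every vertex has even degree in it. Logarithms are natural.

\section{Signal model}\label{sec:model}

Let $(V,E)$ be a graph, and let the spins $\sigma_a$, $a\in V$, be independent and uniform on $\{-1,1\}$. For an edge $e$ with endpoints $a$ and $b$, put $\sigma_e=\sigma_a\sigma_b$. Given the spins, the observations $Y=(Y_e)_{e\in E}$ are independent, and $Y_e$ has law $Q_e(\cdot\,|\,\sigma_e)$. The output alphabets and the channels $Q_e$ are arbitrary.

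\subsection{Information and skewness of an edge}

Let $\bar Q_e$ be the average of the two output laws. There is a function $m_e$ with values in $[-1,1]$ such that
\begin{equation}\label{eq:m}
Q_e(dy\,|\,s)=\big(1+s\,m_e(y)\big)\,\bar Q_e(dy),\qquad \int m_e\,d\bar Q_e=0 .
\end{equation}
The information and the skewness of the edge are
\begin{equation}
I_e=\int m_e^2\,d\bar Q_e,\qquad \theta_e=\frac{\int m_e^3\,d\bar Q_e}{I_e(1-I_e)} .
\end{equation}
We assume $0<I_e<1$ throughout.\footnote{An edge with $I_e=0$ can be deleted. An edge with $I_e=1$ is a limit of erasure channels, which have $\theta_e=0$, and the bounds pass to this limit.} Lemma~\ref{lem:skew} shows that $|\theta_e|\leq 1$. Symmetric channels have $\theta_e=0$.

The opposite extreme is the Z-channel. It outputs $1$ with probability $\zeta$ when $\sigma_e=1$, and it outputs $0$ otherwise. For this channel,
\begin{equation}\label{eq:Z}
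I_e=\frac{\zeta}{2-\zeta},\qquad \theta_e=1,\qquad \eta_e=\zeta=\frac{2I_e}{1+I_e}.
\end{equation}

\subsection{Chi-squared information between spins}

Fix a vertex $u$ and a nonempty set $W\subseteq V\setminus\{u\}$. Since $\sigma_u$ is uniform given $Y$, its conditional chi-squared information with $\sigma_W$ is
\begin{equation}
\J(u,W)=\E\Big\{\big(\E\{\sigma_u\,|\,\sigma_W,Y\}\big)^2\Big\}.
\end{equation}
For $W=\{v\}$ we write $\J(u,v)$, which equals $\E\{(\E\{\sigma_u\sigma_v|Y\})^2\}$. The Shannon information satisfies $I(\sigma_u;\sigma_W|Y)\leq \J(u,W)\log 2$, so every bound below applies to it as well.

We denote by $\Paths(u,W)$ the set of self-avoiding paths that start at $u$ and meet $W$ exactly at their last vertex. The event that one of them is open is written $u\leftrightarrow W$.

\subsection{Prior known bounds}

For symmetric channels, \cite{ab1} gives $\J(u,W)\leq\P_{\mathbf I}(u\leftrightarrow W)$. For arbitrary channels, \cite{pw} gives $I(\sigma_u;\sigma_W|Y)\leq \P_{\boldsymbol\eta}(u\leftrightarrow W)\log 2$. A union bound turns the latter into a sum over paths with edge weights $\eta_e$, and by \eqref{eq:Z} the ratio $\eta_e/I_e$ can be arbitrarily close to $2$. For series-parallel graphs with terminals $u$ and $v$, \cite{ab2} gives \eqref{eq:path}. None of these results is used in our proofs.

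\section{A variational bound}\label{sec:var}

\subsection{Signed percolation weights}

Consider first a single edge $e$ joining $u$ to $v$, and put $x_e=\sigma_e m_e(Y_e)$. The likelihood of $Y_e$ is $1+x_e$. Flipping $\sigma_u$ changes the sign of $x_e$, so $(1-x_e)(1+x_e)$ does not depend on $\sigma_u$. Hence $\sigma_u(1-x_e)$ has conditional mean zero given $\sigma_v$ and $Y_e$, and
\[
\J(u,v)\leq\E\{x_e^2\}=I_e .
\]
Here $x_e$ plays the role of the probability that $e$ is open, although it may be negative.

To extend this computation, call $F:\{0,1\}^E\to\mathbb R$ \emph{admissible} if $F(\omega)=1$ whenever $u\leftrightarrow W$ in $\omega$. Its biased Fourier coefficients are defined by
\begin{equation}\label{eq:fourier}
F(\omega)=\sum_{A\subseteq E}\widehat F(A)\prod_{e\in A}\frac{\omega_e-I_e}{\sqrt{I_e(1-I_e)}} .
\end{equation}
The right-hand side also defines the multi-affine extension of $F$ to $\mathbb R^E$.

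\begin{thm}[Variational bound]\label{thm:var}
For every admissible $F$,
\begin{equation}\label{eq:var}
\J(u,W)\leq\sum_{A\subseteq E}\widehat F(A)^2\,\Psi(A),\qquad
\Psi(A)=\sum_{\substack{\Gamma\subseteq A\\ \Gamma\text{ even}}}\ \prod_{e\in\Gamma}\theta_e .
\end{equation}
\end{thm}

\begin{IEEEproof}
Let $x=(x_e)_{e\in E}$, with $x_e=\sigma_em_e(Y_e)$. By admissibility,
\begin{equation}\label{eq:expand}
1-F(x)=\sum_{\omega:\ u\not\leftrightarrow W}\big(1-F(\omega)\big)\prod_{e\in\omega}x_e\prod_{e\notin\omega}(1-x_e).
\end{equation}
By \eqref{eq:m}, the pair $(\sigma,Y)$ has density $\prod_e(1+x_e)$ with respect to the product of the uniform law and the laws $\bar Q_e$.

Fix a configuration $\omega$ in the sum, and flip all the spins in $C_u(\omega)$. This changes the sign of $\sigma_u$ and leaves $\sigma_W$ unchanged. It changes the sign of $x_e$ exactly on the edges leaving $C_u(\omega)$, all of which are closed in $\omega$. After multiplication by the density, each such edge contributes the invariant factor $1-x_e^2$ to the term indexed by $\omega$. Therefore that term, multiplied by $\sigma_u$, has conditional mean zero given $(\sigma_W,Y)$. Summing over $\omega$ gives
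\[
\E\{\sigma_u\,|\,\sigma_W,Y\}=\E\{\sigma_uF(x)\,|\,\sigma_W,Y\},
\]
and Jensen's inequality yields $\J(u,W)\leq\E\{F(x)^2\}$.

Given $\sigma$, the variables $x_e$ are independent. From \eqref{eq:m},
\[
\E\{x_e|\sigma\}=I_e,\qquad \E\{(x_e-I_e)^2|\sigma\}=I_e(1-I_e)(1+\theta_e\sigma_e).
\]
The terms of \eqref{eq:fourier}, evaluated at $x$, are thus conditionally orthogonal, and
\[
\E\{F(x)^2\}=\sum_A\widehat F(A)^2\ \E\Big\{\prod_{e\in A}(1+\theta_e\sigma_e)\Big\}.
\]
Finally, $\prod_{e\in\Gamma}\sigma_e$ has mean $1$ if $\Gamma$ is even and mean $0$ otherwise. The last expectation is therefore $\Psi(A)$.
\end{IEEEproof}

\begin{rem}
The conditional mean of $x_e$ does not depend on the spins. Asymmetry enters only through the conditional variance, and after averaging over the spins it matters only on cycles.
\end{rem}

\subsection{A percolation bound adapted to the graph}

From now on, $t_e=I_e/(1-I_e)$ denotes the odds of $I_e$.

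\begin{thm}[Percolation bound]\label{thm:perc}
Let $T$ be a random forest in the graph, with any distribution, and define $p_e$ by
\begin{equation}\label{eq:odds}
\frac{p_e}{1-p_e}=r_e\,t_e,\qquad r_e=(1+|\theta_e|)^{\P(e\notin T)} .
\end{equation}
Then $\J(u,W)\leq\P_{\mathbf p}(u\leftrightarrow W)$.
\end{thm}

\begin{IEEEproof}
Taking the geometric mean of the bound in Lemma~\ref{lem:cycle} over $T$ gives $\Psi(A)\leq\prod_{e\in A}r_e$. Let $H$ be the multi-affine extension of the indicator of $u\leftrightarrow W$. Since $p_e\geq I_e$, we can define $\lambda_e\in[0,1)$ by $1-p_e=(1-I_e)(1-\lambda_e)$. Put
\[
F(\omega)=H\big((\lambda_e+(1-\lambda_e)\omega_e)_{e\in E}\big).
\]
This is the probability that $u\leftrightarrow W$ after each closed edge of $\omega$ is opened independently with probability $\lambda_e$. Hence $F$ is admissible.

Write $\partial_A$ for the mixed derivative in the variables of $A$. By the chain rule and \eqref{eq:odds},
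\[
\widehat F(A)^2\prod_{e\in A}r_e
=\big(\partial_AH(\mathbf p)\big)^2\prod_{e\in A}r_eI_e(1-I_e)(1-\lambda_e)^2
=\big(\partial_AH(\mathbf p)\big)^2\prod_{e\in A}p_e(1-p_e).
\]
By Parseval's identity under $\P_{\mathbf p}$, these numbers sum to $\P_{\mathbf p}(u\leftrightarrow W)$. Theorem~\ref{thm:var} completes the proof.
\end{IEEEproof}

\begin{cor}[Acyclic skewness]\label{cor:forest}
If every cycle contains an edge with $\theta_e=0$, then
\[
\J(u,W)\leq\P_{\mathbf I}(u\leftrightarrow W)\leq\sum_{P\in\Paths(u,W)}\prod_{e\in P}I_e .
\]
\end{cor}

\begin{IEEEproof}
Take $T=\{e:\theta_e\neq0\}$ in Theorem~\ref{thm:perc}, and apply the union bound.
\end{IEEEproof}

\begin{cor}[Square lattice]\label{cor:Z2}
On $\mathbb Z^2$, suppose that $I_e\leq\sqrt2-1$ for every edge. Then the information between the center and the boundary of a box tends to zero as the box grows, whatever the channels.
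\end{cor}

\begin{IEEEproof}
Let $T$ consist of all the horizontal edges or of all the vertical edges, each with probability $1/2$. Then $r_e\leq\sqrt2$ and $t_e\leq1/\sqrt2$, so $p_e\leq1/2$. Bond percolation on $\mathbb Z^2$ at $p=1/2$ has no infinite cluster \cite{harris}.
\end{IEEEproof}

For Z-channels, the bound of \cite{pw} gives this conclusion for $I_e\leq1/3$. On graphs of large degree, however, a forest contains only a small fraction of the edges, and $r_e$ is typically close to $2$ for Z-channels. The next section obtains a gain that does not depend on the graph.

\section{The path bound on general graphs}\label{sec:main}

Fix $q\in(1,2]$ with $q\geq1+\max_e|\theta_e|$. By Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:qcyc}
\Psi(A)\leq q^{\cyc(A)} .
\end{equation}
We construct the function $F$ of Theorem~\ref{thm:var} one edge at a time, starting at $u$. A closed edge still affects the cycle weights of the remaining edges. We record this effect by attaching a random auxiliary edge to its outer endpoint.

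\subsection{One step of the exploration}

A \emph{state} $\mathsf s=(K,R,\gamma)$ consists of a vertex set $K\ni u$, a set $R\subseteq E$ of unexamined edges, and numbers $\gamma_v\in[1,q]$ for $v\notin K$.

Identify all the vertices of $K$ to a single root. For $A\subseteq R$ and $U\subseteq V\setminus K$, consider the graph formed by $A$ and by one auxiliary edge from the root to each vertex of $U$. Let $\cyc_K(A,U)$ be its cyclomatic number. Let $U$ contain each $v\notin K$ independently with probability $(\gamma_v-1)/(q-1)$, and define
\begin{equation}\label{eq:value}
\V(\mathsf s)=\min_F\ \sum_{A\subseteq R}\widehat F(A)^2\ \E\big\{q^{\cyc_K(A,U)}\big\}.
\end{equation}
The minimum is over the functions $F:\{0,1\}^R\to\mathbb R$ that equal $1$ whenever $K$ meets $W$ or is joined to $W$ by open edges of $R$. We call these functions admissible for $\mathsf s$.

Three facts follow from the definition.
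\begin{enumerate}
\item The initial state $\mathsf s_\star=(\{u\},E,\mathbf 1)$ satisfies $\J(u,W)\leq\V(\mathsf s_\star)$, by Theorem~\ref{thm:var} and \eqref{eq:qcyc}.
\item Every state satisfies $\V(\mathsf s)\leq1$. Indeed, $F\equiv1$ is admissible, and the auxiliary edges alone contain no cycle.
\item If $K\cap W=\emptyset$ and no edge of $R$ leaves $K$, then $\V(\mathsf s)=0$, because $F\equiv0$ is admissible.
\end{enumerate}

\begin{prp}[One-step inequality]\label{prp:step}
Let $e\in R$ join $K$ to a vertex $v\notin K$, and write $\gamma=\gamma_v$. Choose $r\in[\gamma,q]$, and put $z=rt_e$ and $p=z/(1+z)$. Put $\Delta=0$ if $r=q$, and otherwise
\begin{equation}\label{eq:Delta}
\Delta=\frac{z\,\gamma(q-\gamma)(q-r)}{q(r-\gamma)+zr(q-\gamma)} .
\end{equation}
Let $\mathsf s_0$ be obtained from $\mathsf s$ by removing $e$ from $R$ and replacing $\gamma_v$ by $\gamma+\Delta$. Let $\mathsf s_1$ be obtained by removing $e$ from $R$ and adding $v$ to $K$. Then $\gamma+\Delta\leq q$ and
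\[
\V(\mathsf s)\leq(1-p)\,\V(\mathsf s_0)+p\,\V(\mathsf s_1).
\]
\end{prp}

\begin{IEEEproof}
If $r<q$, then \eqref{eq:Delta} gives $\Delta\leq\gamma(q-r)/r\leq q-\gamma$. Thus $\mathsf s_0$ is a state.

Let $F_0$ and $F_1$ be minimizers for $\mathsf s_0$ and $\mathsf s_1$. Define $\lambda$ by $1-p=(1-I_e)(1-\lambda)$, and put
\[
F=(1-\omega_e)\big((1-\lambda)F_0+\lambda F_1\big)+\omega_eF_1 .
\]
Suppose that $K$ meets or is joined to $W$ in $\omega$. Then the same holds for $K\cup\{v\}$ without the edge $e$, so $F_1=1$. If in addition $\omega_e=0$, then $F_0=1$ too. Hence $F$ is admissible for $\mathsf s$.

For $A\subseteq R\setminus\{e\}$, write $f_i=\widehat F_i(A)$. Then
\begin{equation}\label{eq:coef}
\widehat F(A)=(1-p)f_0+pf_1,\qquad \widehat F(A\cup\{e\})^2=t_e(1-p)^2(f_1-f_0)^2 .
\end{equation}
Condition on $U'=U\setminus\{v\}$, which has the same law in the three states, and put $\beta=q^{\cyc_K(A,U')}$. There are two cases, according to whether $v$ is joined to the root in the graph defined by $(A,U')$.

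Adding an edge between the root and $v$ creates one new cycle if they are already joined, and none otherwise. The same is true of identifying $v$ with the root. Also, the mean of $q^{\mathbf 1\{v\in U\}}$ is $\gamma_v$. Averaging over the auxiliary edge at $v$ therefore gives the following weights.
\[
\begin{array}{l|cccc}
 & A\text{ in }\mathsf s & A\cup\{e\}\text{ in }\mathsf s & A\text{ in }\mathsf s_0 & A\text{ in }\mathsf s_1\\ \hline
\text{not joined} & \beta & \gamma\beta & \beta & \beta\\
\text{joined} & \gamma\beta & q\gamma\beta & (\gamma+\Delta)\beta & q\beta
\end{array}
\]
By \eqref{eq:coef} and Lemma~\ref{lem:scalar}, in either row, the contribution of $A$ and $A\cup\{e\}$ to the sum for $F$ is at most $1-p$ times the contribution of $A$ for $F_0$, plus $p$ times its contribution for $F_1$. Averaging over $U'$ and summing over $A$ proves the claim.
\end{IEEEproof}

Proposition~\ref{prp:step} defines a random exploration, started at $\mathsf s_\star$. At each step, we examine the first edge of $R$ that leaves $K$, in a fixed ordering of $E$. We choose $r\in[\gamma_v,q]$ as a function of the history. With probability $p$ we declare the edge open and move to $\mathsf s_1$. Otherwise we declare it closed and move to $\mathsf s_0$.

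The exploration ends when $K$ meets $W$ or when no edge of $R$ leaves $K$. We may also abort it earlier. Since $R$ shrinks at every step, the three facts above and a finite induction give
\begin{equation}\label{eq:explore}
\J(u,W)\leq\P(\text{the exploration reaches $W$ or is aborted}).
\end{equation}

\subsection{A constant that is valid for all graphs}

\begin{thm}[Path bound]\label{thm:path}
Let $1+\max_e|\theta_e|\leq q\leq2$, and put
\begin{equation}\label{eq:c}
c=\frac{1+\sqrt{1+4q^2(q-1)}}{2q} .
\end{equation}
Then
\begin{equation}\label{eq:main}
\J(u,W)\leq\sum_{P\in\Paths(u,W)}\ \prod_{e\in P}cI_e .
\end{equation}
In particular, \eqref{eq:main} holds with $c=(1+\sqrt{17})/4$ for every graph and all channels.
\end{thm}

\begin{IEEEproof}
The case $q=1$ is contained in Corollary~\ref{cor:forest}, so let $q>1$. The number $c$ is the positive root of $qc^2-c-q(q-1)$. This polynomial is negative at $1$ and positive at $q$. Hence
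\begin{equation}\label{eq:croot}
1<c<q,\qquad (q-1)(q-c)=qc(c-1).
\end{equation}

For $v\notin K$, let $s_v$ be the product of the numbers $1-p$ over the edges at $v$ that have been declared closed so far. Initially $s_v=1$. When an edge leading to $v$ is examined, choose
\[
r=\min\{q,\ c/s_v\}.
\]
We never abort. We claim that, at all times,
\begin{equation}\label{eq:inv}
\gamma_v\leq\frac{c}{s_v}-(c-1)\qquad\text{for every }v\notin K .
\end{equation}
Together with $\gamma_v\leq q$, this shows that $r\geq\gamma_v$, so the choice of $r$ is allowed.

Initially \eqref{eq:inv} is an equality. Both sides change only when an edge leading to $v$ is declared closed. If $r=q$, then $\gamma_v$ is unchanged and $s_v$ decreases, so \eqref{eq:inv} is preserved.

Suppose instead that $r=c/s_v<q$. Then $r\geq c$, and $r-\gamma\geq c-1$ by \eqref{eq:inv}. Moreover $\gamma(q-\gamma)\leq q-1$, because $\gamma\geq1\geq q/2$. From \eqref{eq:Delta} and \eqref{eq:croot},
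\[
\Delta\leq z\,\frac{(q-1)(q-c)}{q(c-1)}=zc\leq zr .
\]
At the same time, $s_v$ is divided by $1+z$, so $c/s_v$ increases by exactly $zr$. This proves \eqref{eq:inv}.

Since $r\geq1$, each opening probability satisfies
\begin{equation}\label{eq:hazard}
p=\frac{rI_e}{1-I_e+rI_e}\leq rI_e\leq\frac{cI_e}{s_v} .
\end{equation}
By Lemma~\ref{lem:paths}, the probability of reaching $W$ is then at most the right-hand side of \eqref{eq:main}. The result follows from \eqref{eq:explore}. The choice $q=2$ is always allowed, by Lemma~\ref{lem:skew}.
\end{IEEEproof}

\begin{cor}[Exponential decay]\label{cor:decay}
Suppose that $\sum_{e\ni a}I_e\leq\rho$ at every vertex $a$, and that $c\rho<1$. If $u$ is at distance $d$ from $W$, then
\[
\J(u,W)\leq\frac{(c\rho)^d}{1-c\rho} .
\]
\end{cor}

\begin{IEEEproof}
The paths of length $k$ contribute at most $(c\rho)^k$ to \eqref{eq:main}.
\end{IEEEproof}

\begin{rem}
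Corollary~\ref{cor:decay} covers $\rho\leq0.78$ for all channels. For weak Z-channels, the same argument with the weights $\eta_e$ stops at $\rho=1/2$, up to a vanishing correction. The gain concerns strongly skewed channels: for mildly skewed ones, $\eta_e$ can be smaller than $cI_e$. Note also that \eqref{eq:croot} gives $c\leq1+\max_e\theta_e^2$ for the smallest allowed $q$.
\end{rem}

\begin{rem}\label{rem:loss}
The constant $c$ comes from the Cauchy--Schwarz step in Lemma~\ref{lem:scalar}, which ignores the relative sign of $f_0$ and $f_1$. Because of that step, the increment \eqref{eq:Delta} is of the order of $I_e$ only when $r-\gamma$ is bounded away from zero. The first edge examined at a vertex has $\gamma=1$, so the argument needs $c>1$.
\end{rem}

\subsection{Weak edges}

When the edges are weak, the numbers $\gamma_v$ stay close to $1$ until the cluster is very large. This allows a much smaller value of $r$. Let $\delta$ be the maximum, over pairs of vertices, of the sum of $I_e$ over the edges joining the pair. For a simple graph, $\delta=\max_eI_e$.

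\begin{thm}[Percolation with the chi-squared parameter]\label{thm:weak}
Let $0<\varepsilon\leq1$ and $p_e=\min\{1,(1+\varepsilon)I_e\}$. For every graph and all channels,
\begin{equation}\label{eq:weak}
\J(u,W)\leq\P_{\mathbf p}\Big(u\leftrightarrow W\ \text{ or }\ |C_u|>\frac{\varepsilon^2}{8\delta}\Big).
\end{equation}
\end{thm}

\begin{IEEEproof}
If $\delta>1/2$, the right-hand side equals $1$, so assume $\delta\leq1/2$. Take $q=2$ and use $r=1+\varepsilon$ at every step. Abort as soon as some $\gamma_v$ exceeds $1+\varepsilon/2$.

Before that time, $r-\gamma\geq\varepsilon/2$ and $z=rt_e\leq4I_e$. Since $\gamma(2-\gamma)\leq1$ and $2-r\leq1$, formula \eqref{eq:Delta} gives
\[
\Delta\leq z/\varepsilon\leq4I_e/\varepsilon .
\]
Every edge that has contributed to $\gamma_v$ joins $v$ to $K$. Hence $\gamma_v-1\leq4\delta|K|/\varepsilon$, and an abort requires $|K|>\varepsilon^2/(8\delta)$.

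Because $r$ is constant, the opening probability of an edge does not depend on the history, and it is at most $p_e$. The exploration therefore reveals part of the cluster of $u$ in an independent bond percolation dominated by $\P_{\mathbf p}$. The event in \eqref{eq:weak} is increasing, so the result follows from \eqref{eq:explore}.
\end{IEEEproof}

\begin{cor}[Asymptotic path bound]\label{cor:KS}
Suppose that $\sum_{e\ni a}I_e\leq\rho<1$ at every vertex, with $\rho>0$. Let $0<\varepsilon\leq1$ be such that $\mu=(1+\varepsilon)\rho<1$. Then
\begin{equation}\label{eq:KS}
\J(u,W)\leq\sum_{P\in\Paths(u,W)}\prod_{e\in P}(1+\varepsilon)I_e
+\exp\Big(-\Big\lfloor\frac{\varepsilon^2}{8\delta}\Big\rfloor(\mu-1-\log\mu)\Big).
\end{equation}
In particular, consider graphs on $n\to\infty$ vertices with $\rho<1$ fixed and $\delta\log n\to0$. Then \eqref{eq:path} holds with a factor $1+o(1)$ per edge and an additive error smaller than every power of $1/n$. Moreover,
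\[
\max_u\sum_{v\neq u}\J(u,v)\leq\frac{\rho}{1-\rho}+o(1).
\]
\end{cor}

\begin{IEEEproof}
Inequality \eqref{eq:KS} follows from Theorem~\ref{thm:weak}, the union bound, and Lemma~\ref{lem:tail}. For the remaining claims take $\varepsilon=(\delta\log n)^{1/4}$. Then $\varepsilon\to0$ and $\varepsilon^2/(\delta\log n)\to\infty$. The total weight of the nontrivial paths starting at $u$ is at most $\mu/(1-\mu)$.
\end{IEEEproof}

\begin{rem}
In the two-community block model with edge probabilities $a/n$ and $b/n$, the sum of $I_e$ at a vertex tends to $(a-b)^2/(2(a+b))$. The condition $\rho<1$ is then the Kesten--Stigum condition, under which impossibility was proved in \cite{mns}. The percolation bound of \cite{pw} requires the stronger condition $(\sqrt a-\sqrt b)^2<1$. Corollary~\ref{cor:KS} reaches the Kesten--Stigum condition by a percolation argument, with no assumption on the geometry of the graph or on the form of the channels.
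\end{rem}

\section{A negative result and summary}\label{sec:neg}

It is natural to ask whether the sum over paths in Theorem~\ref{thm:path} can be replaced by a connection probability. The next result shows that it cannot. No percolation parameter that depends on the channel alone improves on $\eta_e$ for Z-channels.

\begin{prp}[Percolation cannot be improved edge by edge]\label{prp:neg}
Let every edge be a Z-channel with parameter $\zeta\in(0,1)$. If $\J(u,v)\leq\P_p(u\leftrightarrow v)$ on every graph, then $p\geq\zeta$.
\end{prp}

\begin{IEEEproof}
Join $u$ to $v$ by $k$ parallel edges. Together they are equivalent to one Z-channel with parameter $1-(1-\zeta)^k$. By \eqref{eq:Z},
\[
1-\J(u,v)=\frac{2(1-\zeta)^k}{1+(1-\zeta)^k}\leq2(1-\zeta)^k .
\]
The assumed bound gives $(1-p)^k\leq2(1-\zeta)^k$ for all $k$, and hence $p\geq\zeta$.
\end{IEEEproof}

Thus the dependence on the graph in Theorem~\ref{thm:perc}, and the large-cluster event in Theorem~\ref{thm:weak}, cannot simply be dropped. In the other direction, a single edge shows that no factor below $1$ is possible in the path bound. The best factor valid for all graphs and channels therefore lies in $[1,(1+\sqrt{17})/4]$. Table~\ref{tab} lists the known cases.

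\begin{table}[h]
\caption{Factor per edge in the path bound}\label{tab}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Graph & Channels & Factor & Reference\\ \hline\hline
Arbitrary & Symmetric & $1$ & \cite{ab1}\\ \hline
Series-parallel & Arbitrary & $1$ & \cite{ab2}\\ \hline
Arbitrary & Arbitrary & $\eta_e/I_e$, up to $2$ & \cite{pw}\\ \hline
Arbitrary & Skewed edges form a forest & $1$ & Corollary~\ref{cor:forest}\\ \hline
Arbitrary & Arbitrary & $(1+\sqrt{17})/4$ & Theorem~\ref{thm:path}\\ \hline
Arbitrary & Weak, with $\rho<1$ & $1+\varepsilon$, with the additive term in \eqref{eq:KS} & Corollary~\ref{cor:KS}\\ \hline
\end{tabular}
\end{table}

\appendix

\subsection{Skewness and cycle weights}

\begin{lemap}\label{lem:skew}
Every channel satisfies $|\theta_e|\leq1$.
\end{lemap}

\begin{IEEEproof}
Since $|m_e|\leq1$, and $m_e$ has mean $0$ and second moment $I_e$ under $\bar Q_e$,
\[
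0\leq\int(1\mp m_e)(m_e\pm I_e)^2\,d\bar Q_e=I_e(1-I_e)\mp\int m_e^3\,d\bar Q_e .
\]
\end{IEEEproof}

\begin{lemap}\label{lem:cycle}
For every edge set $A$ and every forest $T$,
\[
\Psi(A)\leq\prod_{e\in A\setminus T}(1+|\theta_e|).
\]
In particular, $\Psi(A)\leq q^{\cyc(A)}$ whenever $q\geq1+\max_e|\theta_e|$.
\end{lemap}

\begin{IEEEproof}
If two even sets agree outside $T$, their symmetric difference is an even subset of a forest, and so it is empty. Thus the map $\Gamma\mapsto\Gamma\setminus T$ is injective on even sets. Using $|\theta_e|\leq1$ on $T$,
\[
\Psi(A)\leq\sum_{B\subseteq A\setminus T}\ \prod_{e\in B}|\theta_e|=\prod_{e\in A\setminus T}(1+|\theta_e|).
\]
For the second claim, let $T$ be a maximal forest of $A$.
\end{IEEEproof}

\subsection{The scalar inequalities used in Proposition~\ref{prp:step}}

\begin{lemap}\label{lem:scalar}
Let $t>0$ and $1\leq\gamma\leq r\leq q$. Put $z=rt$ and $p=z/(1+z)$, and define $\Delta$ as in Proposition~\ref{prp:step}. For real $f_0$ and $f_1$, write
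\[
a=(1-p)f_0+pf_1,\qquad D=t(1-p)^2(f_1-f_0)^2 .
\]
Then
\begin{align}
a^2+\gamma D&\leq(1-p)f_0^2+pf_1^2,\label{eq:s1}\\
\gamma a^2+q\gamma D&\leq(1-p)(\gamma+\Delta)f_0^2+pqf_1^2 .\label{eq:s2}
\end{align}
\end{lemap}

\begin{IEEEproof}
Since $p(1-p)=rt(1-p)^2$,
\begin{equation}\label{eq:varid}
a^2=(1-p)f_0^2+pf_1^2-rD .
\end{equation}
As $r\geq\gamma$, this proves \eqref{eq:s1}. By \eqref{eq:varid}, inequality \eqref{eq:s2} is equivalent to
\begin{equation}\label{eq:s3}
\gamma(q-r)D\leq(1-p)\Delta f_0^2+p(q-\gamma)f_1^2 .
\end{equation}
This is clear if $r=q$. If $r<q$, then $\alpha_0=(1-p)\Delta$ and $\alpha_1=p(q-\gamma)$ are positive. By the Cauchy--Schwarz inequality,
\[
(f_1-f_0)^2\leq\Big(\frac1{\alpha_0}+\frac1{\alpha_1}\Big)\big(\alpha_0f_0^2+\alpha_1f_1^2\big).
\]
From \eqref{eq:Delta} and $q(r-\gamma)+\gamma(q-r)=r(q-\gamma)$,
\[
\frac1{\alpha_0}+\frac1{\alpha_1}
=\frac1{1-p}\Big(\frac1\Delta+\frac1{z(q-\gamma)}\Big)
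=\frac{r(1+z)}{(1-p)z\gamma(q-r)}
=\frac1{t(1-p)^2\gamma(q-r)} .
\]
This gives \eqref{eq:s3}.
\end{IEEEproof}

\subsection{Estimates for the exploration}

\begin{lemap}\label{lem:paths}
Suppose that every opening probability in the exploration satisfies $p\leq cI_e/s_v$, with $s_v$ as in the proof of Theorem~\ref{thm:path}. Then the probability of reaching $W$ is at most $\sum_{P\in\Paths(u,W)}\prod_{e\in P}cI_e$.
\end{lemap}

\begin{IEEEproof}
Fix $P\in\Paths(u,W)$, with vertices $u=v_0,v_1,\dots,v_k$ and edges $e_1,\dots,e_k$. Say that $P$ is \emph{at stage $j$} if the following three conditions hold:
\begin{enumerate}
\item $v_1,\dots,v_j$ entered $K$ through $e_1,\dots,e_j$, respectively;
\item $v_{j+1},\dots,v_k$ lie outside $K$;
\item $e_{j+1}$ is unexamined, or $j=k$.
\end{enumerate}
Define
\[
M_P=\prod_{i>j}\frac{cI_{e_i}}{s_{v_i}}
\]
if $P$ is at stage $j$, and $M_P=0$ if it is at no stage. The latter happens exactly when some $v_i$ has entered through an edge other than $e_i$, or when the next edge of $P$ has been declared closed. In either case $M_P$ remains zero afterwards.

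We check that $M_P$ is a supermartingale. Let $P$ be at stage $j$, and let the examined edge $e$ lead to $v\notin K$.
\begin{itemize}
\item If $v\notin\{v_{j+1},\dots,v_k\}$, then $M_P$ does not change.
\item Suppose that $v=v_i$ with $i>j$, and that $e\neq e_{j+1}$. Then $e\neq e_i$, because for $i>j+1$ both endpoints of $e_i$ lie outside $K$. With probability $p$, $M_P$ becomes zero. With probability $1-p$, it is divided by $1-p$. Its conditional mean is unchanged.
\item Suppose that $e=e_{j+1}$. With probability $1-p$, $M_P$ becomes zero. With probability $p$, the path moves to stage $j+1$; indeed $e_{j+2}$, if it exists, had both endpoints outside $K$ and is still unexamined. In that case the factor $cI_e/s_v$ is replaced by $1$. As $p\leq cI_e/s_v$, the conditional mean does not increase.
\end{itemize}
The exploration takes at most $|E|$ steps, so the final value of $M_P$ has mean at most $\prod_{e\in P}cI_e$.

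The edges declared open form a tree on $K$. If the exploration reaches $W$, the path in this tree from $u$ to the last added vertex belongs to $\Paths(u,W)$, and it has $M_P=1$. Summing over $P$ completes the proof.
\end{IEEEproof}

\begin{lemap}\label{lem:tail}
If $0<\mu<1$ and $\sum_{e\ni a}p_e\leq\mu$ at every vertex, then for every integer $k\geq0$,
\[
\P_{\mathbf p}(|C_u|>k)\leq e^{-k(\mu-1-\log\mu)} .
\]
\end{lemap}

\begin{IEEEproof}
This is the standard branching process estimate. Explore $C_u$ one vertex at a time. Let $\xi_i$ be the number of new vertices found from the $i$-th vertex, with $\xi_i=0$ once the cluster is exhausted. Given the past, $\xi_i$ is bounded by a sum of independent Bernoulli variables of total mean at most $\mu$. For $h>0$, the conditional mean of $e^{h\xi_i}$ is therefore at most $\exp(\mu(e^h-1))$. If $|C_u|>k$, then $\xi_1+\dots+\xi_k\geq k$. Markov's inequality with $e^h=1/\mu$ gives the claim.
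\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{ekps} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman, ``Broadcasting on trees and the Ising model,'' \emph{Ann. Appl. Probab.}, vol.~10, 2000.

\bibitem{ammss} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly, and N.~Srivastava, ``Group synchronization on grids,'' \emph{Math. Stat. Learn.}, vol.~1, 2018.

\bibitem{ab1} E.~Abbe and E.~Boix-Adser\`a, ``An information-percolation bound for spin synchronization on general graphs,'' \emph{Ann. Appl. Probab.}, vol.~30, 2020.

\bibitem{pw} Y.~Polyanskiy and Y.~Wu, ``Application of the information-percolation method to reconstruction problems on graphs,'' \emph{Math. Stat. Learn.}, vol.~2, 2019.

\bibitem{ab2} E.~Abbe and E.~Boix-Adser\`a, ``Subadditivity beyond trees and the chi-squared mutual information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.

\bibitem{cr} D.~G. Chapman and H.~Robbins, ``Minimum variance estimation without regularity assumptions,'' \emph{Ann. Math. Statist.}, vol.~22, 1951.

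\bibitem{es} R.~G. Edwards and A.~D. Sokal, ``Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm,'' \emph{Phys. Rev. D}, vol.~38, 1988.

\bibitem{od} R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{grimmett} G.~Grimmett, \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{kkt} D.~Kempe, J.~Kleinberg, and \'E.~Tardos, ``Maximizing the spread of influence through a social network,'' in \emph{Proc. ACM SIGKDD}, 2003.

\bibitem{harris} T.~E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56, 1960.

\bibitem{mns} E.~Mossel, J.~Neeman, and A.~Sly, ``Reconstruction and estimation in the planted partition model,'' \emph{Probab. Theory Related Fields}, vol.~162, 2015.

\end{thebibliography}

\end{document}
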